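\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ii}{\sqrt{-1}}

\title{Integral Invariants and the Planetary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poincar\'e asked whether the three-body problem has integral invariants besides those which come from the symplectic form, the classical integrals and the homogeneity of the potential. We consider the spatial problem with any number of planets, and tensor invariants of any type. We prove that every invariant which can be expanded in powers of the planetary masses is a classical one. We deduce the same for all algebraic invariants when the mass ratios are algebraically independent. The proof rests on a nondegeneracy theorem for the resonant Fourier coefficients of the perturbing function, which we obtain from the singularities of a period integral.
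\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $N\geq2$, and let $m_1,\dots,m_N>0$. Consider $N+1$ bodies in $\R^3$ with masses $1,\epsilon m_1,\dots,\epsilon m_N$, the gravitational constant being $1$. Let $x_i$ be the position of the $i$th planet relative to the first body, and $\epsilon p_i$ its barycentric momentum. The motion is governed by the form $\omega=\sum dp_i\wedge dx_i$ and the Hamiltonian $H=H_0+\epsilon H_1$, where
\[
H_0=\sum_i\Big(\frac{|p_i|^2}{2m_i}-\frac{m_i}{|x_i|}\Big),\qquad
H_1=\frac12\Big|\sum_ip_i\Big|^2-\sum_{i<j}\frac{m_im_j}{|x_i-x_j|}.
\]
We define $X_f$ by $\iota_{X_f}\omega=-df$, and write $\cL_f$ for the Lie derivative along $X_f$. A \emph{tensor invariant} is a time independent tensor field $T$ with $\cL_HT=0$. Invariant functions are first integrals, invariant vector fields are symmetries, and invariant differential forms are the absolute integral invariants of Poincar\'e. Since indices can be lowered by $\omega$, it is enough to consider covariant tensors. We allow complex coefficients.

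Let us list the known invariants. Let $C=(C_1,C_2,C_3)=\sum x_i\times p_i$ be the angular momentum, and put
\[
Z=\sum_i(2x_i\cdot\partial_{x_i}-p_i\cdot\partial_{p_i}),\qquad
\alpha=-\iota_Z\omega=\sum_i(2x_i\cdot dp_i+p_i\cdot dx_i).
\]
Then $L_Z\omega=\omega$, $ZH=-2H$ and $ZC=C$. If $Zf=cf$ for a constant $c$, then $[Z,X_f]=(c-1)X_f$. Hence $\cL_H\alpha=3\,dH$, a relation which goes back to \cite[no.~256]{P3}. Therefore
\begin{equation}\label{generators}
\omega,\qquad dH,\qquad dC_1,\ dC_2,\ dC_3,\qquad \alpha\wedge dH
\end{equation}
are tensor invariants. By a \emph{classical monomial} we mean a tensor product of copies of the tensors \eqref{generators}, with its slots permuted in any way. The empty product $1$ is included.

\begin{prob}[Poincar\'e's problem on integral invariants]\label{problem}
Is every invariant a linear combination of classical monomials, with coefficients which are functions of $H$ and $C$?
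\end{prob}

Poincar\'e raised the question for algebraic integral invariants of the three-body problem in \cite[no.~257]{P3}. He named two possible approaches: the method of Bruns, and his own expansion in powers of the masses.

Most of what is known concerns tensors of rank zero. By the theorem of Bruns \cite{Br}, of which a complete proof is given in \cite{JT}, the algebraic first integrals are the classical ones. First integrals of the three-body problem which are analytic in $\epsilon$ are the subject of \cite[Ch.~V--VI]{P1}. There the question is reduced to an independence property of the Fourier coefficients of $H_1$, which is then examined by asymptotic methods. For a modern treatment of the restricted problem, see \cite{Y}. Differential Galois theory and monodromy exclude complete meromorphic integrability of the planar problem \cite{Ts}\cite{MPC}, but this does not determine the invariants. The work closest to ours is that of Kozlov, who extended Poincar\'e's method to symmetry fields \cite{K1} and to integral invariants of systems with two degrees of freedom \cite{K2}. See \cite{K3} for a survey of tensor invariants.

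We answer Problem \ref{problem} for tensors of every rank and for every $N$. To state the result we need some notation. Under the flow of $H_0$, a planet with negative energy and nonzero angular momentum moves on a Kepler ellipse. The states in which the $N$ planets lie on $N$ given oriented ellipses form a \emph{Kepler torus}. We call the torus \emph{general} if no ellipse is a circle, no two ellipses are coplanar, and $C\neq0$.

\begin{dfn}
A \emph{planetary domain} is a nonempty open set $\cD$ which is a union of Kepler tori with pairwise disjoint ellipses. A \emph{formal invariant} on $\cD$ is a series $T=\sum_{j\geq0}\epsilon^jT_j$ of $C^\infty$ tensor fields on $\cD$ such that $\cL_HT=0$ as a formal series.
\end{dfn}

A planetary domain may be an arbitrarily thin neighborhood of a single torus. The general tori form a dense open subset $\cD^\circ\subset\cD$.

\begin{thm}\label{main}
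Let $T$ be a formal invariant on a planetary domain $\cD$. Then every torus in $\cD^\circ$ has a neighborhood on which
\[
T=\sum_\beta\gamma_\beta(H,C;\epsilon)\,\Theta_\beta .
\]
Here the $\Theta_\beta$ are finitely many classical monomials, and the $\gamma_\beta$ are formal series in $\epsilon$ whose coefficients are smooth functions of four variables.
\end{thm}

The proof is completed in \S\ref{formal}. No condition is imposed on $m_1,\dots,m_N$. Taking tensors of low rank, and alternating or symmetrizing, we get the following.

\begin{cor}
Near a general torus, and with coefficients as in Theorem \ref{main}:
\begin{enumerate}
\item every formal first integral is a function of $H$ and $C$;
\item every formal symmetry is a combination of $X_H,X_{C_1},X_{C_2},X_{C_3}$;
\item every formal absolute integral invariant is an exterior polynomial in the forms \eqref{generators};
\item every invariant symmetric covariant tensor is a polynomial in $dH$ and the $dC_a$.
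\end{enumerate}
\end{cor}

Next we turn to invariants whose components are algebraic functions of $x$ and $p$. Here the masses are fixed and need not be small, so we put $\epsilon=1$.

\begin{thm}\label{algebraic}
Assume that $m_1,\dots,m_N$ are algebraically independent over $\Q$. Then every algebraic tensor invariant is a linear combination of classical monomials, with coefficients algebraic over $\C(H,C_1,C_2,C_3)$.
\end{thm}

Thus the algebraic form of Poincar\'e's question is settled for all masses outside a countable union of hypersurfaces. We do not decide it for the remaining masses. Nor do we treat the planar problem, or transcendental invariants at a single value of $\epsilon$.

The paper is arranged as follows. In \S\ref{averages} we show that the average of $H_1$ over a resonant orbit depends on the two ellipses in a nondegenerate way. In \S\ref{divisors} we observe that a small divisor, acting on a tensor, produces a pole of order three. The vanishing of the three polar terms forces $T_0$ to have a large stabilizer in the symplectic Lie algebra at each point. Theorems \ref{main} and \ref{algebraic} are deduced in \S\ref{formal} and \S\ref{alg}. Appendix \ref{appendix} contains the linear algebra that we use.

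\section{Resonant averages}\label{averages}

In this section there are two planets, with fixed semimajor axes $a_1\neq a_2$. We assume that their periods $\tau_i=2\pi a_i^{3/2}$ are commensurable. Let $\tau$ and $\tau_0$ be the positive generators of $\tau_1\Z\cap\tau_2\Z$ and $\tau_1\Z+\tau_2\Z$.

Suppose that the orbital planes are distinct, and let $\nu_1,\nu_2$ be their oriented unit normals. Let $I\in(0,\pi)$ be the angle between $\nu_1$ and $\nu_2$, let $e$ be the unit vector along $\nu_1\times\nu_2$, and put $e_i=\nu_i\times e$. After a rotation we may regard $e$ and $e_1$ as fixed. The two motions are
\[
x_i=r_i(\cos\vartheta\; e+\sin\vartheta\; e_i),\qquad
r_i=\frac{P_i}{1+\kappa_i\cos\vartheta+\eta_i\sin\vartheta},\qquad
r_i^2\dot\vartheta=\sqrt{P_i},
\]
where $\kappa_i^2+\eta_i^2<1$ and $P_i=a_i(1-\kappa_i^2-\eta_i^2)$. The parameter
\[
\zeta=(\zeta_1,\dots,\zeta_5)=(\kappa_1,\eta_1,\kappa_2,\eta_2,I)
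\]
ranges over a convex open set $B\subset\R^5$. Let $x_i(t)$ be the motion with $\vartheta=0$ at $t=0$. Up to rotation, a state of the pair is given by $\zeta$ and two times $t_1,t_2$. Thus $\zeta$ and $s=t_2-t_1$ are local coordinates on the space of states with the given semimajor axes, modulo rotations and the Kepler flow. Put
\begin{equation}\label{R}
R(\zeta,s)=\frac1\tau\int_0^\tau\Big(\dot x_1(t)\cdot\dot x_2(t+s)-\frac1{|x_1(t)-x_2(t+s)|}\Big)\,dt .
\end{equation}
Up to the factor $m_1m_2$, this is the average of the terms of $H_1$ which couple the two planets. It has period $\tau_0$ in $s$.

\begin{thm}\label{nondeg}
For $\zeta$ in a dense open subset of $B$, the ellipses are disjoint and the seven functions of $s$
\begin{equation}\label{seven}
\partial_{\zeta_1}R,\ \dots,\ \partial_{\zeta_5}R,\qquad \partial_sR,\qquad\partial_s^2R
\end{equation}
are linearly independent modulo constants.
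\end{thm}

We call such $\zeta$ \emph{good}. Write $R=\sum_{\lambda\in\Z}R_\lambda$, where $R_\lambda$ is a function of $\zeta$ times $\exp(2\pi\ii\lambda s/\tau_0)$.

\begin{cor}\label{jets}
Let $\zeta$ be good and let $s\in\R$. A finite linear combination of the $R_\lambda$, $\lambda\neq0$, can be chosen so that its seven derivatives \eqref{seven} take any prescribed values at $(\zeta,s)$.
\end{cor}

\begin{proof}
Otherwise some nonzero linear combination of the seven operators annihilates every $R_\lambda$, $\lambda\ne0$, at $(\zeta,s)$. It then does so at $(\zeta,s')$ for all $s'$. Hence it sends $R$ to a function which is constant in $s'$.
\end{proof}

As in \cite[Ch.~VI]{P1}, we study the Fourier coefficients through the complex singularities of $R$ in $s$. The difficulty in that method is to decide which of the possible singularities are actually present. We avoid it by working near two ellipses which meet at both nodes, where four singularities come close to the real axis. Crossing singularities of the fully averaged perturbing function are studied in \cite{GM}.

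Let $r_i^\pm=P_i/(1\pm\kappa_i)$ be the radii at the nodes $\vartheta=0,\pi$. The corresponding times are
\[
t_i^+=0,\qquad
t_i^-=P_i^{3/2}\int_0^\pi\frac{d\vartheta}{(1+\kappa_i\cos\vartheta+\eta_i\sin\vartheta)^2}.
\]
Put $d_\pm=r_1^\pm-r_2^\pm$ and $s_\pm=t_2^\pm-t_1^\pm$. The planets can collide only at a node. Hence $R$ is real analytic outside the two \emph{collision loci}
\[
\{d_\pm=0,\ s\in s_\pm+\tau_0\Z\}\subset B\times\R .
\]
These have codimension two, so their complement is connected.

Both $d_+$ and $d_-$ vanish exactly when $P_1=P_2=P$ and $\kappa_1=\kappa_2=\kappa$. In that case the velocities at the nodes are $\dot x_i=P^{-1/2}(-\eta_ie\pm(1\pm\kappa)e_i)$. So $e,\dot x_1,\dot x_2$ are linearly independent, and the relative velocities $v_\pm=\dot x_1-\dot x_2$ satisfy
\begin{equation}\label{speed}
P\,|v_\pm|^2=(\eta_1-\eta_2)^2+(1\pm\kappa)^2\sigma^2,\qquad \sigma=2\sin(I/2).
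\end{equation}
Take $\kappa=0$ and $\eta_i=(1-P/a_i)^{1/2}>0$. Since $\eta_1\neq\eta_2$, we have $s_-\neq0$. Also $s_-\to0$ as $P\to0$. We can therefore fix $P$ so that, along this family,
\begin{equation}\label{choice}
0<|s_-|<\tau_0,\qquad \partial s_-/\partial P\neq0 .
\end{equation}
Fix any $I$, and call the resulting point $\zeta^0$. Put $s_\pm^0=s_\pm(\zeta^0)$.

\begin{lem}\label{log}
Near $(\zeta^0,s_\pm^0)$ we have
\[
\tau R=A_\pm\log\big((s-s^*_\pm)(s-\overline{s^*_\pm})\big)+E_\pm ,
\]
where $A_\pm(\zeta,s)$ and $E_\pm(\zeta,s)$ are analytic, and $s^*_\pm(\zeta)$ is analytic and complex valued, with $s^*_\pm(\zeta^0)=s^0_\pm$. Moreover:
\begin{enumerate}
\item $s^*_\pm(\zeta)$ is not real if the ellipses are disjoint;
\item on the collision locus, $A_\pm$ is the reciprocal of the relative speed at the collision;
\item a real tangent vector $Y$ at $(\zeta^0,s^0_\pm)$ annihilates $s-s^*_\pm$ if and only if it annihilates $d_\pm$ and $s-s_\pm$.
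\end{enumerate}
\end{lem}

\begin{proof}
Put $w=x_1(t)-x_2(t+s)$. By \eqref{choice}, at $(\zeta^0,s^0_\pm)$ the vector $w$ vanishes for exactly one $t$ modulo $\tau$, and there $\partial_tw=v_\pm\neq0$. For nearby parameters, $|w|^2$ has a nondegenerate minimum $Q(\zeta,s)$ at a time $t^*(\zeta,s)$. By the Morse lemma with parameters, $|w|^2=\xi^2+Q$ for an analytic coordinate $\xi$ replacing $t$. Up to an analytic function, $\tau R$ is therefore
\[
-\int_{-c}^c\frac{g(\xi,\zeta,s)\,d\xi}{\sqrt{\xi^2+Q}},\qquad g=\frac{\partial t}{\partial\xi},
\]
with $c>0$ small. Expand $g$ in powers of $\xi$. The odd powers contribute nothing. The integrals $J_l=\int_{-c}^c\xi^{2l}(\xi^2+Q)^{-1/2}d\xi$ satisfy
\[
J_0=2\log(c+\sqrt{c^2+Q})-\log Q,\qquad
2lJ_l=2c^{2l-1}\sqrt{c^2+Q}-(2l-1)QJ_{l-1}.
\]
So each $J_l$ is a multiple of $Q^l\log Q$ plus a holomorphic function of $Q$. Both the coefficient of $\log Q$ and the holomorphic part are $O(c^{2l})$ for $|Q|<c^2/2$. Summing, we find that $\tau R-A_\pm\log Q$ is analytic for an analytic function $A_\pm$. When $Q=0$ we have $A_\pm=g(0,\zeta,s)=1/|\partial_tw|$. This gives (2).

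The vector $w(t^*)$ is orthogonal to $\partial_tw(t^*)$. Let $w',w''$ be its components in an analytic orthonormal frame of the orthogonal plane, and put $\psi=w'+\ii w''$. Then $Q=|\psi|^2$. At the base point, $Y\psi=0$ if and only if $Yw\in\R v_\pm$. Since
\[
x_i(t)=\pm r_i^\pm e+(t-t_i^\pm)\,\dot x_i(t_i^\pm)+O((t-t_i^\pm)^2),
\]
we have
\[
Yw\equiv\pm Y(d_\pm)\,e-Y(s-s_\pm)\,\dot x_2\pmod{\R v_\pm}.
\]
The vectors $e,\dot x_2,v_\pm$ are independent. In particular $\partial_s\psi\neq0$, so $\psi$ is a unit times $s-s^*_\pm(\zeta)$ for an analytic function $s^*_\pm$. This gives the formula for $R$, and also (3). If $s^*_\pm$ is real, then $Q$ has a real zero and the ellipses meet. This gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondeg}]
Let $\zeta$ be close to $\zeta^0$, with disjoint ellipses. Suppose that $(c\,\partial_s^2+Y)R$ is independent of $s$ at $\zeta$, where $c\in\R$ and $Y$ is a real constant vector field on $B\times\R$. Continue this relation in $s$ to a neighborhood of $s^*_\pm(\zeta)$, using Lemma \ref{log}. Since $A_\pm\ne0$, the double pole gives $c=0$. The simple pole and the logarithm then give
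\begin{equation}\label{six}
Y(s-s^*_\pm)=0,\qquad (YA_\pm)(\zeta,s^0_\pm)=0 .
\end{equation}
These are linear conditions on $Y$ which depend continuously on $\zeta$. We claim that at $\zeta^0$, and hence at all nearby points, they force $Y=0$.

By Lemma \ref{log}(3), at $\zeta^0$ the vector $Y$ is tangent to both collision loci. Thus $Ys=0$, $Ys_-=0$, and $Y$ is tangent to $\{P_1=P_2,\ \kappa_1=\kappa_2\}$. As $\eta_i\neq0$, the functions $P,\kappa,\sigma$ are local coordinates on this set. By Lemma \ref{log}(2) we also have $Y|v_\pm|^2=0$. By \eqref{speed}, $|v_+|^2-|v_-|^2=4\kappa\sigma^2/P$, and $\kappa=0$ at $\zeta^0$. So $Y\kappa=0$. Since $s_-$ does not depend on $\sigma$, \eqref{choice} now gives $YP=0$. Then \eqref{speed} gives $Y\sigma=0$. This proves the claim.

Therefore the $s$-derivatives of the functions \eqref{seven} are linearly independent for some $\zeta$. They are analytic in $s$, so their Wronskian is not identically zero. The Wronskian is an analytic function of $(\zeta,s)$ on the connected complement of the collision loci. Hence it is nonzero on a dense open set, and the theorem follows.
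\end{proof}

\section{Small divisors}\label{divisors}

Let $T$ be a formal invariant on $\cD$. In this section we use only the equations
\begin{equation}\label{first}
\cL_{H_0}T_0=0,\qquad \cL_{H_0}T_1+\cL_{H_1}T_0=0 .
\end{equation}
All cotangent spaces are complexified. A quadratic form $q\in\Sym^2T_z^*\cD$ acts on tensors at $z$, as recalled in Appendix \ref{appendix}. Put
\[
\fg_z=\{q\in\Sym^2T_z^*\cD : qT_0=0\}.
\]
This is a Lie algebra under the Poisson bracket.

Write $X_0=X_{H_0}$. At a point of $\cD^\circ$, the five vectors $X_0,X_{C_1},X_{C_2},X_{C_3},Z$ remain independent after projection to the phase space of any one planet. Indeed, only $Z$ changes the semimajor axis, and no nonzero infinitesimal rotation preserves a noncircular ellipse. For $i\neq j$, let $V^+_{ij}$ be the space of covectors which are pulled back from the phase space of the planets $i,j$ and which vanish on $X_0$ and the $X_{C_a}$. Let $V_{ij}\subset V_{ij}^+$ consist of those which also vanish on $Z$. These are vector bundles on $\cD^\circ$ of ranks $8$ and $7$.

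We call a local function $f$ of the planets $i,j$ \emph{admissible} if
\[
X_0f=0,\qquad X_{C_a}f=0\quad(a=1,2,3),\qquad Zf=f.
\]
The field $X_f$ then preserves $\omega$, $H_0$, $C$ and $\alpha$.

\begin{prop}\label{pair}
For $z\in\cD^\circ$, the algebra $\fg_z$ contains $\Sym^2V_{ij}$ and $(dH_0)^2$. Moreover, for $z$ in a dense subset of $\cD^\circ$, every element of $V_{ij}^+$ is of the form $df_z$, with $f$ admissible and $(\cL_fT_0)_z=0$.
\end{prop}

Let $V$ be the annihilator of $X_0,X_{C_1},X_{C_2},X_{C_3},Z$ in $T_z^*\cD$.

\begin{cor}\label{stabilizer}
For $z\in\cD^\circ$, the algebra $\fg_z$ contains $\Sym^2V$.
\end{cor}

\begin{proof}
Suppose that a vector is annihilated by all the $V_{1j}$. Its projection to each pair $1,j$ is then a combination of the five vectors above. The coefficients are determined by the first planet, so they do not depend on $j$. Hence $V=V_{12}+\dots+V_{1N}$.

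The form $d\log(a_1/a_2)$ lies in $V_{12}$. For $j\geq3$, its Hamiltonian vector moves the first planet and fixes the $j$th, so it is not annihilated by $V_{1j}$. Thus $\{V_{12},V_{1j}\}\neq0$. Now apply Lemma \ref{generation}(2) repeatedly.
\end{proof}

We now prove Proposition \ref{pair}. Put $\Lambda_i=m_i\sqrt{a_i}$. These functions generate the action of $(\R/2\pi\Z)^N$ which shifts the mean anomalies $\ell_i$. Its orbits are the Kepler tori. Since $Z\Lambda_i=\Lambda_i$, the action commutes with $Z$, as well as with rotations. We have $H_0=\sum h_i$ with $h_i=-m_i^3/2\Lambda_i^2$, and the mean motions are $n_i=m_i^3/\Lambda_i^3$. By \eqref{chain},
\begin{equation}\label{LH0}
\cL_{H_0}=\sum_in_i\cL_{\Lambda_i}+\mathcal N,\qquad
\mathcal N=3\sum_ih_i\,(d\log\Lambda_i)^2 .
\end{equation}
The operator $\mathcal N$ commutes with the torus action. It is nilpotent, because the $d\Lambda_i$ span an isotropic subspace.

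For a tensor field $S$ and $k\in\Z^N$, let $S^{(k)}$ be the Fourier component on which $\cL_{\Lambda_i}$ acts by $\ii k_i$. On such components $\cL_{H_0}=\ii\,k\cdot n+\mathcal N$, and this is pointwise invertible where $k\cdot n\neq0$.

\begin{lem}\label{homological}
The tensor $T_0$ is invariant under the torus, and $\mathcal NT_0=0$. For $k\neq0$, put $W_k=H_1^{(k)}/(\ii\,k\cdot n)$. Then $\cL_{W_k}T_0$ extends smoothly across $\{k\cdot n=0\}$.
\end{lem}

\begin{proof}
For $k\ne0$ the set $\{k\cdot n\neq0\}$ is dense. So \eqref{first} gives $T_0^{(k)}=0$, and then $\mathcal NT_0=0$. On that set we have $X_0W_k=H_1^{(k)}$, whence $[\cL_{H_0},\cL_{W_k}]=\cL_{H_1^{(k)}}$. The $k$th component of the second equation in \eqref{first} can therefore be written as
\[
\cL_{H_0}\big(T_1^{(k)}+\cL_{W_k}T_0\big)=0 .
\]
Hence $\cL_{W_k}T_0=-T_1^{(k)}$ there, and the right side is smooth on $\cD$.
\end{proof}

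Fix $i\neq j$. Put $\rho=\log(n_i/n_j)$ and $u=d\rho\in V_{ij}$. Let $\rho_0\neq0$ be the logarithm of a positive rational number, and put
\[
\delta=\rho-\rho_0,\qquad \Sigma=\{\delta=0\}\cap\cD^\circ .
\]
Call a point of $\Sigma$ \emph{good} if the parameter $\zeta$ of the planets $i,j$ is good. By Theorem \ref{nondeg}, the good points of all the hypersurfaces $\Sigma$ together are dense in $\cD^\circ$.

Let $k$ range over the nonzero vectors supported on $\{i,j\}$ with $k\cdot n=0$ on $\Sigma$. Both $k_i$ and $k_j$ are nonzero, so only the terms coupling these two planets contribute to $H_1^{(k)}$. On $\Sigma$, with $\Lambda_i,\Lambda_j$ fixed, the $H_1^{(k)}$ are therefore the functions $m_im_jR_\lambda$ with $\lambda\neq0$. Near a point $z\in\Sigma$ define
\[
f_k=\delta\,W_k\exp\Big(-\ii\,\frac{k\cdot n}{n_i}\big(\ell_i-\ell_i(z)\big)\Big).
\]
The quotient $\delta/(k\cdot n)$ is a smooth nonvanishing function of $\Lambda_i,\Lambda_j$ near $z$. So $f_k$ is smooth, and on $\Sigma$ it is $H_1^{(k)}$ times a nonvanishing function of $\Lambda_i,\Lambda_j$. The exponential factor makes $X_0f_k=0$. Since $ZH_1=-2H_1$ and $Zn_i=-3n_i$, the function $f_k$ is admissible.

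The difference $W_k-f_k/\delta$ is smooth. By Lemma \ref{homological} and \eqref{chain}, it follows that for $f=f_k$ the tensor
\begin{equation}\label{poles}
\cL_{f/\delta}T_0=\frac{f}{\delta^3}\,u^2T_0-\frac1{\delta^2}\big(f\cL_\rho T_0+(u\,df)T_0\big)+\frac1\delta\,\cL_fT_0
\end{equation}
is bounded near $z$. We take the three terms in turn.

\begin{lem}\label{three}
\begin{enumerate}
\item $u^2T_0=0$ on $\cD^\circ$.
\item $(uv)T_0=0$ on $\cD^\circ$ for all $v\in V_{ij}$.
\item $\cL_{f_k}T_0$ vanishes at $z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) At a good point some $f_k$ is nonzero. Multiply \eqref{poles} by $\delta^3$ and let $\delta\to0$. This proves the assertion at good points, hence everywhere by continuity.

(2) The function $\Lambda_i\rho$ is homogeneous of degree one in $\Lambda_i,\Lambda_j$. Its Hessian in these variables is thus a multiple of $u^2$. By (1), \eqref{chain} and the torus invariance of $T_0$,
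\[
0=\cL_{\Lambda_i\rho}T_0=\Lambda_i\cL_\rho T_0+(u\,d\Lambda_i)T_0 .
\]
Put $\phi_k=f_k/\Lambda_i$, so that $d\phi_k$ is a local section of $V_{ij}$. Then
\begin{equation}\label{second}
f_k\cL_\rho T_0+(u\,df_k)T_0=\Lambda_i\,(u\,d\phi_k)T_0 .
\end{equation}
By (1) and \eqref{poles}, this vanishes at $z$. The space dual to $V_{ij}/\C u$ is represented by the vectors which fix $\Lambda_i,\Lambda_j$, taken modulo $X_0$ and rotations. It has the basis $\partial_{\zeta_1},\dots,\partial_{\zeta_5},\partial_s$. So if $z$ is good, Corollary \ref{jets} shows that $u$ and the $d\phi_k$ span $V_{ij}$ at $z$. This proves the assertion at good points, hence everywhere.

(3) By (1), (2) and \eqref{second}, the first two terms of \eqref{poles} vanish identically near $z$. So the last one is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pair}]
Let $z$ be good, and let $\mathcal F$ be the span of $\Lambda_i$, $\Lambda_j$ and the $f_k$. Every $f\in\mathcal F$ is admissible and satisfies $(\cL_fT_0)_z=0$. By Corollary \ref{jets}, the differentials $df_z$ fill $V_{ij}^+$. This is the last assertion of the proposition.

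By the same corollary, some combination of the $f_k$ has vanishing first derivatives in $\zeta$ and $s$ at $z$, and a nonzero second derivative in $s$. Subtracting a combination of $\Lambda_i$ and $\Lambda_j$, we get $f\in\mathcal F$ with
\[
df_z=0,\qquad \partial_s^2f(z)\neq0 .
\]
Let $q$ be the quadratic Taylor term of $f$ at $z$. Then $q\in\fg_z$. Differentiating the equations of admissibility, we see that $q\in\Sym^2V_{ij}$. On the phase space of the pair,
\[
X_\rho=-3\Lambda_i^{-1}X_{\Lambda_i}+3\Lambda_j^{-1}X_{\Lambda_j}
\equiv3\Big(\frac{n_j}{n_i\Lambda_i}+\frac1{\Lambda_j}\Big)X_{\Lambda_j}\pmod{X_0},
\]
and $X_{\Lambda_j}$ acts as $n_j^{-1}\partial_s$. Hence $q(X_\rho)\neq0$, that is, $\{u,\{q,u\}\}\neq0$. Lemma \ref{three}(2) and Lemma \ref{generation}(1) now give $\Sym^2V_{ij}\subset\fg_z$. By continuity this holds on all of $\cD^\circ$.

Finally, with $\lambda_i=d\log\Lambda_i$ we have $dH_0=-2\sum h_i\lambda_i$ and
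\[
H_0\sum_ih_i\lambda_i^2=\Big(\sum_ih_i\lambda_i\Big)^2+\sum_{i<j}h_ih_j(\lambda_i-\lambda_j)^2 .
\]
The left side is in $\fg_z$ by Lemma \ref{homological}, and the last sum is in $\fg_z$ by Lemma \ref{three}(1). So $(dH_0)^2\in\fg_z$.
\end{proof}

\section{Formal invariants}\label{formal}

In this section we prove Theorem \ref{main}.

Let $r$ be the rank of $T$. Write $\Theta^0$ for the value of a classical monomial $\Theta$ at $\epsilon=0$. It is invariant under the torus. By Lemma \ref{invariants}, the $\Theta^0$ of rank $r$ span a vector bundle on $\cD^\circ$. Given a general torus, choose monomials $\Theta_\beta$ such that the $\Theta^0_\beta$ form a basis of this bundle on a planetary domain $\cD'\subset\cD^\circ$ containing the torus. The map $(H_0,C)$ is a submersion which is constant on the tori. After shrinking $\cD'$, we may therefore assume that its fibers in $\cD'$ are connected. Note that these choices depend on $r$, but not otherwise on $T$.

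\begin{lem}\label{leading}
For every formal invariant $T$ of rank $r$ on $\cD'$, there are smooth functions $\gamma_\beta$ such that $T_0=\sum\gamma_\beta(H_0,C)\Theta_\beta^0$.
\end{lem}

\begin{proof}
By Proposition \ref{pair}, Corollary \ref{stabilizer} and Lemma \ref{invariants}, we can write $T_0=\sum c_\beta\Theta^0_\beta$ with smooth functions $c_\beta$. If $f$ is admissible, then $\cL_f\Theta_\beta^0=0$, so
\[
\cL_fT_0=\sum_\beta(X_fc_\beta)\,\Theta^0_\beta=-\sum_\beta df(X_{c_\beta})\,\Theta_\beta^0 .
\]
By the last assertion of Proposition \ref{pair}, $V_{ij}^+$ annihilates $X_{c_\beta}$ on a dense set, hence everywhere. As in the proof of Corollary \ref{stabilizer}, it follows that $X_{c_\beta}$ is a combination of $X_0$ and the $X_{C_a}$. Thus $c_\beta$ is constant on the fibers of $(H_0,C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\gamma_\beta$ as in Lemma \ref{leading}, and expand $\gamma_\beta(H,C)$ in powers of $\epsilon$ by Taylor's formula. Then
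\[
\epsilon^{-1}\Big(T-\sum_\beta\gamma_\beta(H,C)\,\Theta_\beta\Big)
\]
is again a formal invariant of rank $r$ on $\cD'$. Apply the lemma to it, and continue by induction.
\end{proof}

\section{Algebraic invariants}\label{alg}

In this section we prove Theorem \ref{algebraic}. We denote the given algebraically independent masses by $\mu_1,\dots,\mu_N$. Let $K$ be the field generated over $\C$ by the coordinates of $x,p$ and the distances $|x_i|$, $|x_i-x_j|$. The squares of the distances are distinct irreducible polynomials. So the products of distinct distances form a basis of $K$ over $\C(x,p)$.

\begin{lem}\label{rational}
Theorem \ref{algebraic} holds for invariants $T$ with components in $K$.
\end{lem}

\begin{proof}
Write $T=A/F$, where $F\in\C[x,p]$, and the components of $A$ are polynomials in $x,p$ and the distances. Let $k\subset\C$ be the field generated over $\Q$ by the $\mu_i$ and the coefficients of $A$ and $F$. The field of Puiseux series in $\epsilon$ over $\C$ is algebraically closed and has infinite transcendence degree over $\Q$. Since the $\mu_i$ are algebraically independent, there is an embedding
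\[
k\longrightarrow\C((\epsilon^{1/d})),\qquad \mu_i\longmapsto\epsilon\mu_i,
\]
for some $d\geq1$. Apply this embedding to all coefficients, and substitute $\epsilon p$ for $p$. The vector field becomes that of $H_0+\epsilon H_1$ with $m_i=\mu_i$. Each classical monomial becomes a power of $\epsilon$ times the corresponding monomial for this Hamiltonian. After multiplying by a power of $\epsilon^{1/d}$, the image of $T$ has an expansion
\[
\sum_{j\geq0}\epsilon^{j/d}S_j,\qquad \cL_{H_0}S_j=-\cL_{H_1}S_{j-d},
\]
where $S_j=0$ for $j<0$. The $S_j$ have components in $K$. Away from collisions, their denominators are powers of a single nonzero polynomial $F_0$, namely the leading coefficient of the image of $F$.

Choose a general torus with disjoint ellipses, on which the $n_i$ are linearly independent over $\Q$ and $F_0$ is not identically zero. Every orbit of the flow $\varphi_t$ of $X_0$ on this torus is dense, so it meets $\{F_0\neq0\}$. By compactness, every orbit in some connected planetary domain $\cD$ around the torus also meets $\{F_0\neq0\}$.

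We claim that each $S_j$ extends analytically to $\cD$. Assume this for $S_{j-d}$. The identity
\[
S_j=\varphi_t^*S_j+\int_0^t\varphi_{t'}^*\big(\cL_{H_1}S_{j-d}\big)\,dt'
\]
holds for small $t$ near a point where $F_0\neq0$. After clearing denominators it is an identity between analytic functions, so it holds on $\R\times\cD$. Given $z\in\cD$, choose $t$ with $F_0(\varphi_t(z))\neq0$. The right side is then analytic near $z$. This proves the claim.

The terms with $j$ in a fixed class modulo $d$ form a formal invariant on $\cD$, up to a power of $\epsilon^{1/d}$. By \S\ref{formal}, the image of $T$ is therefore $\sum c_\beta\Theta_\beta$ on an open set, with linearly independent monomials $\Theta_\beta$ and with
\begin{equation}\label{dependent}
dc_\beta\wedge dH\wedge dC_1\wedge dC_2\wedge dC_3=0 .
\end{equation}
By Cramer's rule, the $c_\beta$ are the images of rational functions of $x,p$ and the distances with coefficients in $k$, up to powers of $\epsilon^{1/d}$. The embedding is injective. So $T=\sum c_\beta\Theta_\beta$ and \eqref{dependent} hold for the original masses, with $c_\beta\in K$. Since $H,C_1,C_2,C_3$ are algebraically independent, \eqref{dependent} says that $c_\beta$ is algebraic over $\C(H,C)$.
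\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
Let $T$ have components in a finite Galois extension $K'$ of $K$, and let $T^{[1]},\dots,T^{[h]}$ be its conjugates. Derivations extend uniquely to $K'$, so every conjugate is an invariant. For $l\geq1$, the invariant $\sum_b(T^{[b]})^{\otimes l}$ has components in $K$. By Lemma \ref{rational}, it is a combination of classical monomials.

At a general point, let $G$ be the connected group with Lie algebra $\Sym^2V+\C(dH)^2$, as in Lemma \ref{invariants}. It fixes all these power sums. They determine the finite collection $\{T^{[b]}\}$, so $G$ permutes the $T^{[b]}$. Being connected, it fixes each of them. By Lemma \ref{invariants}, $T=\sum c_\beta\Theta_\beta$ with linearly independent classical monomials $\Theta_\beta$ and with $c_\beta\in K'$.

Since $T$ and the $\Theta_\beta$ are invariants, each $c_\beta$ is a first integral. So are the coefficients of its minimal polynomial over $K$. These are algebraic over $\C(H,C)$, by Lemma \ref{rational} in rank zero. Hence so is $c_\beta$.
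\end{proof}

\appendix

\section{Symplectic linear algebra}\label{appendix}

Let $z$ be a point of a symplectic manifold, and let $E$ be the complexified cotangent space at $z$. The Poisson bracket makes $E$ a symplectic vector space, and identifies $\Sym^2E$ with $\mathfrak{sp}(E)$. For a tensor field $S$, the value $(\cL_fS)_z$ depends linearly on the $2$-jet of $f$ at $z$. If $df_z=0$ and $q\in\Sym^2E$ is the quadratic Taylor term of $f$, then this value depends only on $q$ and $S_z$. We denote it by $qS$. This is the usual action of $\mathfrak{sp}(E)$ on tensors. Taylor's formula gives the chain rule
\begin{equation}\label{chain}
\cL_{\Phi(f_1,\dots,f_l)}=\sum_a\Phi_a\,\cL_{f_a}+\frac12\sum_{a,b}\Phi_{ab}\,df_a\,df_b ,
\end{equation}
where the subscripts on $\Phi$ denote partial derivatives.

\begin{lem}\label{generation}
Let $\fg\subset\Sym^2E$ be a Lie subalgebra, and let $U,U'\subset E$ be subspaces.
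\begin{enumerate}
\item Suppose that $u\in U$, that $uU\subset\fg$, and that some $q\in\fg\cap\Sym^2U$ has $\{u,\{q,u\}\}\neq0$. Then $\Sym^2U\subset\fg$.
\item Suppose that $\Sym^2U$ and $\Sym^2U'$ lie in $\fg$, and that $\{U,U'\}\neq0$. Then $\Sym^2(U+U')\subset\fg$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $u'=\{q,u\}\in U$. For $v\in U$ we have $\{q,uv\}=u'v+u\{q,v\}$, so $u'U\subset\fg$. For $v,w\in U$ we have $\{uv,u'w\}\equiv\{u,u'\}vw$ modulo $uU+u'U$. So $vw\in\fg$.

(2) For $v\in U$ and $w\in U'$ we have $\{v^2,w^2\}=4\{v,w\}vw$. So $vw\in\fg$ for a dense set of pairs $(v,w)$, hence for all pairs.
\end{proof}

We use the first fundamental theorem for the symplectic group \cite[Ch.~VI]{W}: its invariant tensors are spanned by the tensor powers of the symplectic form, with slots permuted.

\begin{lem}\label{vector}
Let $F$ be a complex symplectic vector space and let $0\neq w\in F$. The elements of $F^{\otimes r}$ annihilated by $\Sym^2(w^\perp)$ are spanned by the tensor products of $w$ and the invariant bivector of $F$, with slots permuted.
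\end{lem}

\begin{proof}
The group $Sp(F)$ acts transitively on the simply connected set $F-\{0\}$. So the stabilizer of $w$ is connected. Its Lie algebra is $\Sym^2(w^\perp)$. A tensor fixed by it is the value at $w$ of an equivariant regular map $F-\{0\}\to F^{\otimes r}$. As $\dim F\geq2$, this map is polynomial. Apply the first fundamental theorem to its homogeneous components.
\end{proof}

In the last lemma, $H$ is the Hamiltonian of \S\ref{intro} for any fixed $\epsilon$, including $\epsilon=0$.

\begin{lem}\label{invariants}
Suppose that at $z$ we have $H\neq0$ and $C\neq0$, and that $X_H$, $X_{C_1}$, $X_{C_2}$, $X_{C_3}$, $Z$ are independent. Let $V\subset E$ be their annihilator. Then the elements of $E^{\otimes r}$ annihilated by $\Sym^2V$ and $(dH)^2$ are exactly the linear combinations of classical monomials. The dimension of this space depends only on $r$ and $N$.
\end{lem}

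\begin{proof}
The plane $F_1$ spanned by $dH$ and $\alpha$ is symplectic, because $dH(Z)=-2H\neq0$. The three covectors $dC_a+(C_a/2H)\,dH$ are independent and orthogonal to $F_1$. Their brackets are those of the $C_a$, and so form a matrix of rank two. Hence they span $F_2\oplus\C w$, where $F_2$ is a symplectic plane and $w\neq0$ is orthogonal to $F_2$. We get an orthogonal decomposition
\[
E=F_1\oplus F_2\oplus F_3,\qquad w\in F_3,\qquad V=w^\perp\cap F_3 .
\]
The element $(dH)^2$ acts only on $F_1$, and $\Sym^2V$ acts only on $F_3$. Up to isomorphism this situation depends only on $N$, which proves the last assertion.

Decompose $E^{\otimes r}$ accordingly, and apply Lemma \ref{vector} to $(F_1,dH)$ and to $(F_3,w)$. The tensors in question are spanned by the products of $dH$, $\alpha\wedge dH$, elements of $F_2$, $w$, and the invariant bivector of $F_3$, with slots permuted. The last of these differs from a nonzero multiple of $\omega$ by an element of $\bigwedge^2F_1+\bigwedge^2F_2$. So these products span the same space as the classical monomials.
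\end{proof}

\end{document}
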